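\documentclass[onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{cite}
\allowdisplaybreaks

\DeclareMathOperator{\ir}{Irr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\br}{{\bm{r}}}
\newcommand{\bs}{{\bm{s}}}
\newcommand{\bt}{{\bm{t}}}
\newcommand{\bu}{{\bm{u}}}
\newcommand{\bv}{{\bm{v}}}
\newcommand{\bx}{{\bm{x}}}
\newcommand{\by}{{\bm{y}}}
\newcommand{\balpha}{{\bm{\alpha}}}
\newcommand{\bbeta}{{\bm{\beta}}}
\newcommand{\bgamma}{{\bm{\gamma}}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
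\newcommand{\Aed}{A^{\mathrm{ed}}}

\title{Order-optimal Codes for Short Tandem Duplication and Substitution Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data stored in DNA is exposed to tandem duplications as well as point mutations. Tang and Farnoud constructed codes that correct any number of duplications of length at most 3 together with one substitution. We determine the largest size of such a code up to a constant factor, for every alphabet size $q\ge3$ and with no restriction on the codewords. If the number of irreducible strings of length $n$ grows as $\lambda_q^n$, the answer is $\Theta(\lambda_q^n/n)$ for $q\ge4$ and $\Theta(\lambda_3^n)$ for $q=3$. In both cases the substitution costs $\log n+O(1)$ bits relative to an optimal code for duplications alone. Our codes also correct an insertion or a deletion in place of the substitution, and are encoded and decoded in polynomial time. The ternary codes are larger, by a factor of order $n$, than every code that is decoded from the duplication root of the received word. For $p$ errors, we show that the cost lies between $p\log(n/p)-O(p)$ and $2p\log(n/p)+O(p)$ bits.
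\end{abstract}

\section{Introduction}
DNA is a dense and durable storage medium, but the errors it suffers differ from those of conventional media~\cite{yazdi}. One of them is the tandem duplication, in which a substring is repeated in place, as when $\mathsf{GATC}$ becomes $\mathsf{GAT}\underline{\mathsf{GAT}}\mathsf{C}$. We call a duplication \emph{short} if the repeated substring has length at most 3. Jain et al.~\cite{jain} showed that the irreducible strings, those in which no short duplication can be undone, form a code correcting any number of short duplications. The decoder removes repeats until it reaches the \emph{root} of the received word. Over $q$ symbols, this code has size $\Theta(\lambda_q^n)$, where $\lambda_3\approx1.4656$ and $\lambda_4\approx2.6590$~\cite{cheeenc}. Chee et al.~\cite{cheeconf} found larger codes, and Kova\v{c}evi\'c~\cite{kovacevic} proved that the possible gain is subexponential in $n$.

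Substitutions interact with duplications, since an incorrect symbol can itself be copied. Tang and Farnoud~\cite{tf} proved that one substitution nevertheless changes the root only within a substring of length at most 17. From this they built codes for many short duplications and one substitution, later extended to one edit, i.e., a substitution, insertion, or deletion~\cite{tfjournal}. Their codes have asymptotic rate at least $\log(q-2)$, and for $q=4$ they lose $0.003$ bits/symbol relative to the irreducible code. Tang et al.~\cite{tang23} removed the rate loss: for $q\ge4$ and a constant number $p$ of edits, they spend $(8p+o(1))\log n$ bits more than the irreducible code.

Codes for the replacement of one bounded substring have since improved. For unconstrained strings, Li et al.~\cite{li} and Ye and Ge~\cite{yege} achieve redundancy $\log n+O(\log\log n)$. Ye and Ge also achieve $\log n+O(1)$ when the replacement changes the length. The latter result does not apply directly here, because a substitution may preserve the length of the root. In the other direction, we know of no upper bound for arbitrary codes that accounts for the substitution. Such a bound must allow for reducible codewords, many of which may share a root.

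We solve the problem of~\cite{tf} up to a constant factor. Let $A_q(n,p)$ be the largest size of a $q$-ary code of length $n$ that corrects any number of short duplications and $p$ substitutions. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
A_q(n,0)=\begin{cases}\Theta(n\lambda_3^n),&q=3,\\ \Theta(\lambda_q^n),&q\ge4,\end{cases}
\qquad\qquad
A_q(n,1)=\begin{cases}\Theta(\lambda_3^n),&q=3,\\ \Theta(\lambda_q^n/n),&q\ge4.\end{cases}
\end{equation}
The same holds for an edit in place of the substitution, and these orders are attained with polynomial-time encoding and decoding. For $q=3$, the approach of~\cite{tf,tfjournal,tang23} cannot reach~\eqref{eq:main}: we show that a code decoded from the root has size $O(\lambda_3^n/n)$. Our ternary codes store additional data in repeats that duplications can neither create nor remove. For $p\ge2$, we obtain bounds on the cost of the errors whose leading terms differ by a factor of two.

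Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:channel} describes the root by a sequence of junctions and shows that an edit cannot merely permute this sequence. The codes are constructed in Section~\ref{sec:codes}, and the matching upper bounds are proved in Section~\ref{sec:size}. Section~\ref{sec:conclusion} discusses what remains open.

\section{Notation and Preliminaries}\label{sec:prelim}
Fix $q\ge3$ and let $\Sigma_q=\{0,\dotsc,q-1\}$. Implied constants depend only on $q$ unless stated otherwise, and logarithms are to base 2. Strings are written in bold, and $|\bx|$ is the length of $\bx$. A \emph{run} is a maximal substring of equal symbols.

A \emph{short duplication}, or simply a duplication, replaces a substring $\bv$ with $1\le|\bv|\le3$ by $\bv\bv$. It is \emph{elementary} if the symbols of $\bv$ are distinct. Every duplication is a composition of elementary ones~\cite{cheeconf}. This is clear when $\bv$ is constant, and the other cases are
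\[
aab\to aabab\to aabaab,\qquad abb\to ababb\to abbabb,\qquad aba\to ababa\to abaaba.
\]
A \emph{descendant} of $\bx$ is a string obtained from it by zero or more duplications. A string is \emph{irreducible} if it has no substring $\bv\bv$ with $1\le|\bv|\le3$, and $\ir(n)$ is the set of irreducible strings in $\Sigma_q^n$. Each string $\bx$ descends from exactly one irreducible string, its \emph{root} $R(\bx)$~\cite{jain}.

For $n\ge6$, the numbers $I_n=|\ir(n)|$ satisfy $I_n=(q-2)I_{n-1}+(q-3)I_{n-2}+(q-2)I_{n-3}$~\cite{cheeenc}. Hence $I_n=\Theta(\lambda_q^n)$, where $z=1/\lambda_q$ is the positive solution of $(q-2)z+(q-3)z^2+(q-2)z^3=1$. After multiplication by $1+z$, this equation becomes
\begin{equation}\label{eq:eta}
(1+z+z^2)\,\eta(z)=1,\qquad\text{where }\eta(z)=(q-3)z+(q-2)z^2.
\end{equation}
We have $\lambda_q>\lambda_3$ for $q\ge4$, and $\theta=1/\lambda_3$ satisfies
\begin{equation}\label{eq:theta}
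\theta+\theta^3=1,\qquad \theta^2+\theta^3+\theta^4=1.
\end{equation}
To treat all alphabets together, we put
\[
\Phi_3(n)=n\lambda_3^n,\qquad \Phi_q(n)=\lambda_q^n\quad\text{for }q\ge4.
\]

A code $\cC\subseteq\Sigma_q^n$ \emph{corrects duplications and $p$ substitutions} if no string can be obtained from two distinct codewords by any number of duplications and at most $p$ substitutions, applied in any order. The largest size of such a code is $A_q(n,p)$. Allowing edits in place of substitutions defines $\Aed_q(n,p)$, so $\Aed_q(n,p)\le A_q(n,p)$.

Over any alphabet, an \emph{$L$-substring edit} changes $\balpha\bbeta\bgamma$ to $\balpha\bbeta'\bgamma$, where $|\bbeta|,|\bbeta'|\le L$. We call it \emph{unbalanced} if $\bbeta'$ is not a permutation of $\bbeta$.

\section{Channels with many short duplications and edit errors}\label{sec:channel}
We first describe a string in terms of features that duplications preserve, and then determine how an edit changes these features. To avoid boundary cases we use dummy symbols, as in~\cite{tf}. Each string is \emph{framed} by three dummy symbols on either side. The six dummy symbols are distinct, lie outside $\Sigma_q$, take part in no error, and are not counted in $|\bx|$.

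A \emph{turn} of $\bx$ consists of three consecutive runs of the framed string whose symbols $a,b,c$ are distinct. Its \emph{label} is $abc$. It is \emph{open} if its middle run has length one, and \emph{locked} otherwise. Let $T(\bx)$ be the sequence of labels of all turns. The \emph{type} $[abc]$ of a turn is the cyclic order of its symbols, so $[abc]=[bca]=[cab]\ne[cba]$. We regard the turn $abc$ as a step from the pair $\{a,b\}$ to the pair $\{b,c\}$. A label is determined by its type and either its initial or its final pair.

From the middle run of a turn $abc$ to the middle run of the next turn, inclusive, the runs alternate between $b$ and $c$. Call these runs a \emph{stretch}. The next turn is $bcd$ if the stretch has an even number of runs and $cbd$ otherwise, for some $d\notin\{b,c\}$. It has the same type as $abc$ exactly when it is $bca$.

A \emph{region} is a maximal sequence of consecutive turns of one type, and its \emph{size} is its number of turns. These are essentially the regions of Chee et al.~\cite{cheeconf}. A turn or region is \emph{inner} if it involves no dummy symbol. All other regions have size one, because a dummy symbol neither repeats nor lies between two equal symbols. A \emph{junction} is the ordered pair formed by the last label of a region and the first label of the next. Let $J(\bx)$ be the sequence of junctions. It is a string of length at most $|\bx|+3$ over an alphabet that depends only on $q$.

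\begin{example}
The inner turns of $\bx=011201213$ are $012,120,201,012,213$, and only the first is locked. They form two regions, of sizes $4$ and $1$, joined by the junction $(012,213)$. The root $R(\bx)=01213$ has the same junctions, and both of its inner regions have size $1$.
\end{example}

Call a string \emph{reduced} if it contains neither $aa$ nor $abab$. Equivalently, every run has length one and every stretch has two or three runs. A reduced string is recovered from its labels by the following rule, applied to its framed form:
\begin{equation}\label{eq:rule}
\text{after the turn $abc$, the turn $bcd$ appends $d$, and the turn $cbd$ appends $bd$.}
\end{equation}
The next lemma restates, in terms of turns, facts about duplications from~\cite{jain,cheeconf}.

\begin{lemma}\label{lem:dup}
The following hold for all strings $\bx,\by$ over $\Sigma_q$.
\begin{enumerate}
\item[(a)] An elementary duplication of length 1 or 2 preserves $T(\bx)$ and keeps locked turns locked. An elementary duplication of length 3 can be applied exactly at an open turn $abc$. It replaces this turn by the four open turns $abc,bca,cab,abc$, and preserves the labels and middle runs of all other turns.
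\item[(b)] If $T(\bx)=T(\by)$, then $\bx$ and $\by$ have a common descendant.
\item[(c)] $J(\bx)=J(\by)$ if and only if $R(\bx)=R(\by)$. The regions of $R(\bx)$ have size at most 3, and the $j$th region of $\bx$ is larger than that of $R(\bx)$ by $3k_j$ for an integer $k_j\ge0$. If $\bx$ has $l$ locked turns, then
\begin{equation}\label{eq:length}
|\bx|\ge|R(\bx)|+3\sum_jk_j+l.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) In terms of runs, the three operations are $a^i\to a^{i+1}$, $a^ib^j\to a^i\,b\,a\,b^j$, and $a^i\,b\,c^j\to a^i\,b\,c\,a\,b\,c^j$. The claims can be read off from these.

(b) Corresponding stretches of $\bx$ and $\by$ use the same symbols, and their numbers of runs have the same parity. A stretch containing a dummy symbol has exactly two runs. Any other stretch can be extended by two runs through a duplication of length 2. We first equalize the stretches in this way, and then equalize the run lengths by duplications of length 1.

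(c) By (a), duplications preserve the junctions and increase region sizes by multiples of 3. In particular, $J(\bx)=J(R(\bx))$. In a reduced string, four consecutive turns of one region spell $abcabc$, so the regions of $R(\bx)$ have size at most 3. The junctions give the first and last labels of each inner region, and hence its size modulo 3. They therefore determine $T(R(\bx))$ and, by~\eqref{eq:rule}, the root itself.

For~\eqref{eq:length}, shrink every run of $\bx$ to one symbol, which removes at least $l$ symbols. Then shorten every stretch to two or three runs, keeping its parity. The result is the reduced string with labels $T(\bx)$, which has length $|R(\bx)|+3\sum_jk_j$ by~\eqref{eq:rule}.
\end{IEEEproof}

Now let $\bx'$ be obtained from $\bx$ by one edit. Their framed forms can be written as
\begin{equation}\label{eq:edit}
\bu\,a\,c\,b\,\bv\qquad\text{and}\qquad\bu\,a\,d\,b\,\bv,
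\end{equation}
where $a,b$ are symbols, each of $c,d$ is a symbol of $\Sigma_q$ or is empty, and $c\ne d$. In either string, call a turn \emph{central} if its middle run meets the displayed substring $acb$ or $adb$. There are at most three central turns. If $\bx$ has three, then $c$ is a symbol and their labels have the form $fac$, $acb$, $cbg$; the same holds for $\bx'$ with $d$.

The noncentral turns have the same labels and middle runs in both strings, and the frame provides at least one on each side. In either string, a region is \emph{touched} if it contains a central turn or the nearest noncentral turn on the left or right. The touched regions are consecutive, and there are at most five of them.

The locality in the next theorem corresponds to the localization theorem of~\cite{tf}. The additional fact that we need is that the change is unbalanced.

\begin{theorem}\label{thm:edit}
If $\bx'$ is obtained from $\bx$ by one edit, then either $J(\bx')=J(\bx)$, or $J(\bx')$ is obtained from $J(\bx)$ by an unbalanced 4-substring edit.
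\end{theorem}

\begin{IEEEproof}
Let $\bbeta$ and $\bbeta'$ list the junctions between touched regions in $\bx$ and $\bx'$, respectively. Then $J(\bx)=\balpha\bbeta\bgamma$ and $J(\bx')=\balpha\bbeta'\bgamma$ with $|\bbeta|,|\bbeta'|\le4$. Each junction leads from one type to a different type, and $\bbeta,\bbeta'$ are walks with the same initial type and the same final type. Suppose that $\bbeta'$ is a permutation of $\bbeta$ and $\bbeta'\ne\bbeta$.

First let $|\bbeta|=4$. Both strings then have three central turns, each forming its own region. The two walks visit each type equally often, so $[acb]$ is one of $[fad]$, $[adb]$, $[dbg]$. In $[acb]$, the successor of $a$ and the predecessor of $b$ are both $c$. In $[fad]$ and $[adb]$ the successor of $a$ is $d$, and in $[dbg]$ the predecessor of $b$ is $d$. This contradicts $c\ne d$.

Now let $|\bbeta|\le3$, and let $i$ be the first index with $\beta_i\ne\beta'_i$. These two junctions lead from the same type $X$, and $\beta'_i=\beta_j$ for some $j>i$. Since $\beta_{i+1}$ does not lead from $X$, we have $i=1$ and $j=3$. By symmetry $\beta_1=\beta'_3$, so $\bbeta'=\beta_3\beta_2\beta_1$. It follows that $\beta_1$ and $\beta_3$ both lead from $X$ to a type $Y$, and that $\beta_2$ leads from $Y$ to $X$.

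Let $e_k$ be the pair of symbols at which the two turns of $\beta_k$ meet. A junction is determined by its two types and this pair, so $e_1\ne e_3$. Thus $X$ and $Y$ have two pairs in common, and are the two cyclic orders of the same three symbols. Identify the three pairs of these symbols with $\bbZ_3$, so that a turn of type $X$ adds 1 and a turn of type $Y$ subtracts 1. In each of $\bx$ and $\bx'$, the two middle touched regions have sizes congruent to $e_1-e_2$ and $e_3-e_2$, in some order. These sizes are distinct, so their sum is at least 3. Both regions consist of central turns. Hence both strings have three central turns, all on the same three symbols. This gives $\{a,c,b\}=\{a,d,b\}$, and again $c=d$, a contradiction.
\end{IEEEproof}

We can follow regions through any sequence of errors. A duplication preserves every region, possibly enlarging it, and an edit preserves the regions that it does not touch. Call a region of the input or output \emph{intact} if it is preserved throughout. The intact regions of the input and output correspond in order. The places between consecutive intact regions, before the first, and after the last are called \emph{gaps}.

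\begin{lemma}\label{lem:intact}
Let $\by$ be obtained from $\bx$ by duplications and at most $p$ edits.
\begin{enumerate}
\item[(a)] An intact region keeps its incoming junction and its size modulo 3, and its size does not decrease. If it consists of one locked turn in $\bx$, then it has size one in $\by$.
\item[(b)] Each of $\bx$ and $\by$ has at most $5p$ regions that are not intact. At most $p$ gaps contain such a region of either string.
\item[(c)] The lengths of $R(\bx)$ and $R(\by)$ differ by at most $20p$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Part (a) follows from Lemma~\ref{lem:dup}(a), since an edit changes only central turns. For (b), each edit replaces at most five consecutive regions by at most five regions. The regions that thereby cease to be intact lie in a single gap together with the new regions, so the number of occupied gaps grows by at most one. For (c), rule~\eqref{eq:rule} shows that each region after the first contributes between 1 and 4 symbols to the framed root. Its contribution is determined by its incoming junction and its size modulo 3, so (a) and (b) apply.
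\end{IEEEproof}

\section{Error-correcting codes}\label{sec:codes}
By Theorem~\ref{thm:edit}, the root can be protected by a checksum that corrects one unbalanced substring edit. We give such a checksum with $O(n)$ values and then apply it to a set of $\Omega(\Phi_q(n))$ strings.

\subsection{Construction of the checksum}
Assigning different lengths to different symbols turns an unbalanced edit into one that changes the length. For length-changing edits, redundancy $\log n+O(1)$ is due to Ye and Ge~\cite[Theorem~VI.1]{yege}, who use a sparse auxiliary sequence. Our encoder needs the checksum to be computable in one pass, so we include a full proof. It uses Krieger's marker construction~\cite{krieger} and a Varshamov--Tenengolts sum~\cite{levenshtein}.

\begin{lemma}\label{lem:checksum}
Fix a finite alphabet $\Gamma$ and an integer $L\ge1$. For every $N\ge1$ there is a function $h$, defined on the strings over $\Gamma$ of length at most $N$ and taking $O(N)$ values, with the following property. If $h(\bs)=h(\bs')$ and some string $\bt$ is obtained from each of $\bs,\bs'$ by at most one unbalanced $L$-substring edit, then $\bs=\bs'$. Moreover, $h$ is computable in polynomial time, in one left-to-right pass, with $O(\log N)$ bits of memory. The implied constants depend only on $\Gamma$ and $L$.
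\end{lemma}

\begin{IEEEproof}
Take $\Gamma=\{0,\dotsc,|\Gamma|-1\}$ and replace each symbol $g$ by $(L+1)^g$ copies of itself. This map is injective. For a string of length at most $L$, the digits in base $L+1$ of the length of its image are its symbol counts. An unbalanced $L$-substring edit therefore becomes a $K$-substring edit that changes the length, where $K=L(L+1)^{|\Gamma|-1}$. Lengths grow by at most a constant factor, so it suffices to prove the lemma for length-changing $K$-substring edits.

\emph{Markers.} Place $\bs$ at positions $1,\dotsc,|\bs|$ and fill all other integer positions with a blank symbol. The \emph{window} at $i$ is $s_{i-K}\dotsm s_{i+K}$. Call it \emph{periodic} if it has a period of at most $K$. Fix a list of all $G$ possible nonperiodic windows. In round $g=1,\dotsc,G$, mark each position whose window is the $g$th in the list, unless a position within distance $K$ was marked in an earlier round. The marked positions, called \emph{markers}, lie in $[1-K,|\bs|+K]$ and have three properties.
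\begin{enumerate}
\item[(i)] Distinct markers are more than $K$ apart.
\item[(ii)] Whether a position is a marker is decided by a fixed rule from the symbols within distance $GK$ of it.
\item[(iii)] The string is determined by its markers and by the $2K+1$ symbols that start at each marker.
\end{enumerate}
Property (i) holds because equal windows at distance at most $K$ are periodic. Property (ii) follows by induction on the round. For (iii), suppose that $\bs$ and $\bs'$ share these data and first differ at position $z$. There is no marker in $[z-2K,z]$, so their windows at $z-K$ have periods $d,d'\le K$, respectively. As the strings agree before $z$,
\[
s_z=s_{z-d}=s_{z-d-d'}=s_{z-d'}=s'_z,
\]
a contradiction.

\emph{Definition of $h$.} Put $V=GK+K+1$, $P=20V^2+1$, and $M=4V(N+2K)+1$. Let $m_1<\dots<m_k$ be the markers of $\bs$. Encode the pair $(m_j\bmod P,\ s_{m_j}\dotsm s_{m_j+2K})$ injectively as $\sigma_j\in\bbZ_Q$, where $Q=P(|\Gamma|+1)^{2K+1}$. Define
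\[
h(\bs)=\Bigl(|\bs|\bmod P,\quad k\bmod P,\quad \sum_jm_j\bmod M,\quad \Bigl(\sum_{j\equiv r\ (\mathrm{mod}\ P)}\sigma_j\Bigr)_{r\in\bbZ_P}\Bigr).
\]
This function takes at most $P^2Q^PM=O(N)$ values. By (ii), it can be computed in one pass with a buffer of constant length and a constant number of counters.

\emph{Correctness.} Let $\bs,\bs',\bt$ be as in the statement, with length-changing edits. The lengths of $\bs$ and $\bs'$ differ by at most $2K<P$, so they are equal. Put $b=|\bt|-|\bs|$. If $b=0$, no edit has occurred and $\bs=\bt=\bs'$. Otherwise $0<|b|\le K$. Let the edits of $\bs$ and $\bs'$ begin at positions $i$ and $i'$, where we may assume $i\le i'$.

Let $\mu(z)$, $\mu'(z)$, and $\nu(z)$ count the markers at positions at most $z$ in $\bs$, $\bs'$, and $\bt$. We have $s_z=t_z$ for $z<i$ and $s_z=t_{z+b}$ for $z\ge i+K$. By (ii),
\[
\mu(z)=\nu(z)\quad(z\le i-V),\qquad \mu(z)=\nu(z+b)+\delta\quad(z\ge i+V),
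\]
where $\delta$ is the number of markers of $\bs$ minus that of $\bt$. Comparing the counts at $i-V$ and $i+V$ gives $|\delta|\le3V$. The same relations hold for $\mu'$ with $i'$ and some $\delta'$. Since $\delta\equiv\delta'\pmod P$ and $P>6V$, we have $\delta=\delta'$. So $\bs'$ also has $k$ markers, say $m'_1<\dots<m'_k$.

The difference $\Delta=\mu-\mu'$ vanishes for $z\le i-V$ and for $z\ge i'+V$. For $i+V\le z\le i'-V$, property (i) gives
\[
\Delta(z)=\delta+\nu(z+b)-\nu(z)\in\{\delta,\ \delta+\sgn b\},
\]
so $\Delta$ does not take both signs on this interval. Fewer than $4V$ positions remain. At each of them $|\Delta|\le2V$, because $\Delta$ changes by at most 1 per step. Thus $|\Delta|\le4V$ everywhere, and $|\sum_z\Delta(z)|<M$. Since $\sum_z\Delta(z)=\sum_j(m'_j-m_j)\equiv0\pmod M$, this sum is zero. The remaining positions contribute at most $8V^2$ to $\sum_z|\Delta(z)|$, and hence so does the middle interval. Both marker lists are increasing, so
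\begin{equation}\label{eq:move}
\sum_j|m_j-m'_j|=\sum_z|\Delta(z)|\le16V^2.
\end{equation}

If $m'_j\in(i+V,i'-V]$, then $m'_j$ is a marker of $\bt$. By (i), $m'_j+b$ is not, so $m'_j$ is not a marker of $\bs$. By~\eqref{eq:move}, there are at most $16V^2$ such indices $j$. The indices with $m'_j\in(i-V,i'+V]$ therefore form an interval of at most $16V^2+4V<P$ integers. For every other $j$ we have $m_j=m'_j$, and the two strings agree on $[m_j,m_j+2K]$ because $V>2K$. For those indices, $\sigma_j=\sigma'_j$.

Consequently, each of the last $P$ sums in $h$ has at most one term that could differ between $\bs$ and $\bs'$. The sums agree, so $\sigma_j=\sigma'_j$ for all $j$. In particular $m_j\equiv m'_j\pmod P$, and~\eqref{eq:move} gives $m_j=m'_j$. Now (iii) yields $\bs=\bs'$.
\end{IEEEproof}

\subsection{Code constructions}
For $q\ge4$, the codewords will be irreducible. For $q=3$, we use the fact that $0112$ and $012012$ have the same root but no common descendant. This phenomenon is noted in~\cite{jain}, and Chee et al.~\cite{cheeconf} use it to enlarge codes for duplications alone. The two strings exceed their root in length by 1 and 3. Since $\theta+\theta^3=1$, choices between such strings carry data at the same rate as the root does. The equality of these two rates appears in~\cite[Lemma~2.1]{kovacevic}, as part of an upper bound. We exploit it by letting the division of the length between the two kinds of data vary over $\Theta(n)$ values.

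Suppose that the last three runs of a ternary string have the distinct symbols $a,b,c$. We consider five \emph{blocks} that can be appended to it:
\[
\begin{array}{l|ccccc}
\text{block}&\sB_1&\sB_2&\sB_3&\sL&\sH\\\hline
\text{appended symbols}&ba&bac&bacb&bba&bacba\\
\text{size of the new region}&1&2&3&1&4
\end{array}
\]
Each block adds one inner region, of type $[cba]$, and leaves the last three runs with distinct symbols. The turn added by $\sL$ is locked, while the turn added by $\sB_1$ is open. Different block sequences therefore give different strings.

\begin{construction}\label{cons:ambient}
Let $p\ge1$ and $n\ge500p$. We define a set $\cA_p\subseteq\Sigma_q^n$ and a map $F$ on all strings over $\Sigma_q$.

For $q\ge4$, let $\cA_p=\ir(n)$ and $F=J$.

For $q=3$, let $\cA_p$ consist of the strings of length $n$ obtained from $0120$ by appending a block sequence in
\[
\{\sL,\sH,\sB_2,\sB_3\}^*\ \sL^{80p}\ \{\sB_1,\sB_2,\sB_3\}^*.
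\]
In an arbitrary ternary string $\by$, call a region \emph{heavy} if its size is one of $4,7,10,\dotsc$. Give \emph{load} 3 to each heavy region, load 1 to each inner region of size one, and load 0 to all other regions. The \emph{running load} of a region is the total load of the regions up to and including it. A region is \emph{flagged} if it is heavy and its running load is at most
\[
n-|R(\by)|-40p.
\]
The string $F(\by)$ is $J(\by)$ with one bit attached to each junction, indicating whether the region that it enters is flagged.
\end{construction}

The blocks up to the last $\sL$ form the \emph{head} of a string in $\cA_p$, and the later blocks form its \emph{tail}. Duplications can make regions of the tail heavy. The running load lets the decoder disregard them, and the buffer $\sL^{80p}$ absorbs the effect of the edits on its estimate of where the head ends.

\begin{lemma}\label{lem:ambient}
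We have $|\cA_p|\ge2^{-O(p)}\Phi_q(n)$.
\end{lemma}

\begin{IEEEproof}
Only $q=3$ needs proof. Let $f(m)$ and $g(m)$ count the block sequences of total length $m$ over $\{\sL,\sH,\sB_2,\sB_3\}$ and $\{\sB_1,\sB_2,\sB_3\}$, respectively. Both are positive for $3\le m\le7$, and for $m\ge8$,
\[
f(m)=2f(m-3)+f(m-4)+f(m-5),\qquad g(m)=g(m-2)+g(m-3)+g(m-4).
\]
By~\eqref{eq:theta}, $2\theta^3+\theta^4+\theta^5=\theta^2+\theta^3+\theta^4=1$. Induction gives $f(m),g(m)\ge\lambda_3^{m-7}$ for $m\ge3$. Put $n'=n-4-240p$. The last $\sL$ determines where a block sequence splits into its three parts, so
\[
|\cA_p|\ge\sum_{m=3}^{n'-3}f(m)g(n'-m)\ge(n'-5)\lambda_3^{n'-14}.
\]
Finally, $n'-5\ge n/2$ because $n\ge500p$.
\end{IEEEproof}

\begin{theorem}\label{thm:reduction}
The map $F$ is injective on $\cA_p$. Furthermore, let $\by$ be obtained from $\bx\in\cA_p$ by duplications and at most $p$ edits.
\begin{enumerate}
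\item[(a)] $F(\by)$ is obtained from $F(\bx)$ by replacing at most $p$ disjoint substrings, of total length at most $5p$, with strings of total length at most $5p$.
\item[(b)] If $p=1$, then either $F(\by)=F(\bx)$, or $F(\by)$ is obtained from $F(\bx)$ by an unbalanced 5-substring edit.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
For $q\ge4$, the claims follow from Lemma~\ref{lem:dup}(c), Lemma~\ref{lem:intact}, and Theorem~\ref{thm:edit}. Let $q=3$. The root of $\bx$ is obtained by replacing each $\sL$ and $\sH$ by $\sB_1$. Hence $E=n-|R(\bx)|$ is the total load of the head.

(a) By Lemma~\ref{lem:intact}(a), every intact region that precedes the tail has the same load in $\bx$ and $\by$. By Lemma~\ref{lem:intact}(b), the regions that are not intact have total load at most $15p$ in each string. By Lemma~\ref{lem:intact}(c), the threshold for flagging in $\by$ lies in $[E-60p,E-20p]$.

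An intact $\sH$ region is heavy in $\by$. It precedes the buffer, so its running load in $\by$ is at most $E-80p+15p$, and it is flagged. An intact region of the tail has running load at least $E-15p$ in $\by$, so it is not flagged. No other intact region is heavy in $\by$. Thus an intact region is flagged in $\by$ exactly when it comes from a block $\sH$. In particular, taking $\by=\bx$, the flagged regions of $\bx$ are its $\sH$ regions. Intact regions therefore contribute the same symbols to $F(\bx)$ and $F(\by)$, and Lemma~\ref{lem:intact}(b) proves (a).

For injectivity, note that $F(\bx)$ determines $R(\bx)$, and hence $E$, as well as the positions of the blocks $\sH$. The number of blocks $\sL$ is $E$ minus three times the number of blocks $\sH$. They occupy the earliest unflagged inner regions of size one. This determines $\bx$.

(b) By (a), it suffices to show that $F(\by)$ either equals $F(\bx)$ or is not a permutation of it. If no edit occurs, all regions are intact and $F(\by)=F(\bx)$. If $J(\by)\ne J(\bx)$, then $J(\by)$ is not a permutation of $J(\bx)$ by Theorem~\ref{thm:edit}, and we are done. So suppose that an edit occurs and $J(\by)=J(\bx)$. The regions of the two strings then correspond by index, with equal types and equal sizes modulo 3. Every noncentral turn keeps the index of its region during the edit, as is seen by counting regions from the left or from the right.

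If every flag of $\bx$ is present in $\by$, then either $F(\by)=F(\bx)$ or $F(\by)$ has more flags. Otherwise, let region $j$ be flagged in $\bx$ but not in $\by$. The intact regions before it precede the buffer, so its running load in $\by$ is at most $E-80+15$, which is below the threshold. It is therefore not heavy in $\by$, and has size one. Duplications do not decrease sizes, so the edit reduced its size from at least 4 to 1. Hence, just before the edit, there were three central turns and all lay in region $j$. The touched regions are then among $j-1,j,j+1$. Regions $j\pm1$ differ in type from region $j$, so $\by$ has one fewer flagged region of that type than $\bx$. Thus $F(\by)$ is not a permutation of $F(\bx)$.
\end{IEEEproof}

\begin{construction}\label{cons:code}
Let $n\ge500$, and take $\cA_1$ and $F$ from Construction~\ref{cons:ambient}. Take $h$ from Lemma~\ref{lem:checksum} with $L=5$, $N=n+3$, and $\Gamma$ the output alphabet of $F$. Let $h_0$ be a most frequent value of $h(F(\bx))$ on $\cA_1$, and define
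\[
\cC_n=\{\bx\in\cA_1:\ h(F(\bx))=h_0\}.
\]
\end{construction}

\begin{theorem}\label{thm:code}
The code $\cC_n$ corrects any number of duplications and one edit, and $|\cC_n|=\Omega(\Phi_q(n)/n)$. It can be encoded in time polynomial in $n$, and decoded in time polynomial in $n$ and the length of the received word.
\end{theorem}

\begin{IEEEproof}
The size follows from Lemma~\ref{lem:ambient}, since $h$ takes $O(n)$ values. Suppose that $\bx\in\cC_n$ is stored and $\by$ is received. The decoder lists $F(\by)$ and the $O(n)$ strings obtained from it by an unbalanced 5-substring edit. The inverse of an unbalanced edit is unbalanced, so the list contains $F(\bx)$ by Theorem~\ref{thm:reduction}(b). By Lemma~\ref{lem:checksum}, it is the only listed string of length at most $N$ with checksum $h_0$. The decoder then recovers $\bx$ from $F(\bx)$ as in the proof of Theorem~\ref{thm:reduction}.

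Among strings of length $n$, membership in $\cA_1$ is tested by a finite automaton. On $\cA_1$, the string $F(\bx)$ is produced from left to right with finite memory, since for $q=3$ the flagged regions are those of size 4. By Lemma~\ref{lem:checksum}, both membership and $h(F(\bx))$ are thus computed in one pass with $O(\log n)$ bits of memory. The states of this computation form a layered graph of polynomial size, in which each input follows one path. Counting paths by dynamic programming gives $h_0$, as well as the number of codewords with any given prefix. Enumerative coding~\cite{cover} then gives a bijection between $\{1,\dotsc,|\cC_n|\}$ and $\cC_n$ that is computable in polynomial time in both directions.
\end{IEEEproof}

For more edits, we apply the Gilbert--Varshamov argument to $\cA_p$. For irreducible strings and constant $p$, this argument appears in~\cite{tang23}.

\begin{corollary}\label{cor:gv}
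For $1\le p\le n$, we have $\Aed_q(n,p)\ge2^{-O(p)}(p/n)^{2p}\,\Phi_q(n)$.
\end{corollary}

\begin{IEEEproof}
If $n<500p$, then $\Phi_q(n)=2^{O(p)}$ and one codeword suffices. Otherwise, consider the operation in Theorem~\ref{thm:reduction}(a) on a string of length $m=O(n)$. It is specified by the starting positions, the lengths removed, the lengths inserted, and the inserted symbols. It therefore has at most
\[
\binom{m+p}{p}\binom{6p}{p}^2|\Gamma|^{5p}\le2^{O(p)}(n/p)^p
\]
outcomes, where $\Gamma$ is the output alphabet of $F$. Its inverse is an operation of the same kind, and $F$ is injective on $\cA_p$. So each string of $\cA_p$ shares a channel output with at most $2^{O(p)}(n/p)^{2p}$ strings of $\cA_p$. Choose codewords greedily and apply Lemma~\ref{lem:ambient}.
\end{IEEEproof}

\section{Optimal code size}\label{sec:size}
We now bound the size of arbitrary codes, beginning with duplications alone. Kova\v{c}evi\'c~\cite{kovacevic} obtained the optimal rate by assigning disjoint events to codewords with a common root and prescribed numbers of duplications. We use the same idea with a single distribution that serves all codewords with that root. This avoids the polynomial losses that a division into classes would cause.

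\begin{lemma}\label{lem:cone}
A code $\cC\subseteq\Sigma_q^n$ that corrects duplications has at most $\lambda_3^{n-|\br|}$ codewords with any given root $\br$. Consequently, $A_q(n,0)=O(\Phi_q(n))$.
\end{lemma}

\begin{IEEEproof}
For the inner regions $j$ of $\br$, choose independent random integers $Z_j\ge0$ with $\Pr(Z_j\ge k)=\theta^{3k}$. By~\eqref{eq:theta},
\[
\Pr(Z_j=k)=\theta^{3k}(1-\theta^3)=\theta^{3k+1}.
\]
Let $\bx$ be a codeword with root $\br$, and let $k_j$ be as in Lemma~\ref{lem:dup}(c). Define $\cE_\bx$ as the event that $Z_j=k_j$ for every inner region whose first turn in $\bx$ is locked, and $Z_j\ge k_j$ for every other inner region. By~\eqref{eq:length}, $\Pr(\cE_\bx)\ge\theta^{n-|\br|}$.

If $\cE_\bx$ occurs, repeated duplication at the open first turns gives a descendant of $\bx$ whose region $j$ exceeds that of $\br$ in size by exactly $3Z_j$, for every inner region $j$. The labels of this descendant depend only on $\br$ and the $Z_j$. If the events of two codewords occurred together, Lemma~\ref{lem:dup}(b) would give those codewords a common descendant. The events are therefore disjoint, which proves the first claim. Summing over the roots,
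\[
A_q(n,0)\le\sum_{m=1}^n|\ir(m)|\,\lambda_3^{n-m}=O\Bigl(\sum_{m=1}^n\lambda_q^m\lambda_3^{n-m}\Bigr).
\]
The last sum equals $n\lambda_3^n$ for $q=3$, and is $O(\lambda_q^n)$ for $q\ge4$.
\end{IEEEproof}

To account for substitutions, we will turn a code that corrects them into a larger code for duplications alone. This requires many places where a substitution has a recognizable effect. Call a region \emph{wide} if its size is not congruent to 1 modulo 3. Wide regions are necessarily inner.

\begin{lemma}\label{lem:wide}
There are constants $\varepsilon,\kappa>0$ such that, in any code $\cC\subseteq\Sigma_q^n$ that corrects duplications, only $O(\lambda_q^ne^{-\kappa n})$ codewords have fewer than $\varepsilon n$ wide regions.
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:dup}(b), distinct codewords have distinct label sequences. It therefore suffices to count reduced strings of length at most $n$ with fewer than $\varepsilon n$ wide regions. For $z,w\in(0,1)$, give a reduced string of length $m$ with $k$ wide regions the weight $z^mw^k$.

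A reduced string without inner turns has length at most 3. Any other reduced string has at most four symbols up to the end of its first inner turn, and at most one symbol after its last inner turn. Between them it follows~\eqref{eq:rule}. A region of size $r$ adds $r-1$ symbols after its first turn, so the choices for its size have total weight
\[
\rho(z,w)=\frac{1+w(z+z^2)}{1-z^3}.
\]
After the turn $abc$, a new inner region begins with one of $q-3$ turns $bcd$ or one of $q-2$ turns $cbd$. These choices have total weight $\eta(z)$. Hence the total weight of all reduced strings is finite whenever $\rho(z,w)\eta(z)<1$.

At $z=1/\lambda_q$, put $U=1+z+z^2$. By~\eqref{eq:eta}, $\eta(z)=1/U$, and $z^2U\le1$ because $\eta(z)\ge z^2$. Thus
\[
\frac1{\rho(z,0)\eta(z)}=U-z^3U\ge U-z>1.
\]
By continuity, we can fix $z\in(1/\lambda_q,1)$ and $w\in(0,1)$ for which the total weight is finite. Each string being counted has weight at least $z^nw^{\varepsilon n}$, so there are $O\bigl((zw^\varepsilon)^{-n}\bigr)$ of them. It remains to choose $\varepsilon$ so small that $zw^\varepsilon>1/\lambda_q$.
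\end{IEEEproof}

\begin{theorem}\label{thm:upper}
For $1\le p\le n$, we have $A_q(n,p)\le2^{O(p)}(p/n)^p\,\Phi_q(n)$.
\end{theorem}

\begin{IEEEproof}
Take $\varepsilon,\kappa$ from Lemma~\ref{lem:wide}. If $p>\varepsilon n$, the claim follows from Lemma~\ref{lem:cone}, so assume $p\le\varepsilon n$. Let $\cC$ correct duplications and $p$ substitutions, and let $\cC'$ consist of its codewords with at least $\varepsilon n$ wide regions.

For $\bx\in\cC'$ and a set $S$ of $p$ of its wide regions, form $\bx_S$ as follows. For each region in $S$, with first turn $abc$, take the substring $bc$ where the middle run of that turn ends, and apply
\[
bc\to bcbc\to bcbbc\to bcbbbc\to bcbabc.
\]
This uses three duplications and one substitution, and it inserts $cbab$ just after the middle run. The label $abc$ is replaced by $abc,cba,abc$, and the other turns are unaffected. A region of size $r$ is thus replaced by three regions, of sizes $1,1,r$. The string $\bx_S$ has length $n+4p$.

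Let $S\ne S'$, and consider the first region that belongs to just one of these sets. At the corresponding index, one of $\bx_S,\bx_{S'}$ has a region of size one and the other has a wide region. By Lemma~\ref{lem:dup}(c), their roots differ, so they have no common descendant. Strings formed from different codewords have no common descendant either, because $\cC$ corrects $p$ substitutions. All the strings $\bx_S$ are therefore distinct, and together they form a code that corrects duplications. Hence
\begin{equation}\label{eq:packing}
|\cC'|\binom{\lceil\varepsilon n\rceil}{p}\le A_q(n+4p,0)\le2^{O(p)}\Phi_q(n),
\end{equation}
by Lemma~\ref{lem:cone}. The binomial coefficient is at least $(\varepsilon n/p)^p$, so $|\cC'|$ satisfies the claimed bound. So does $|\cC\setminus\cC'|$, by Lemma~\ref{lem:wide} and the inequality $e^{\kappa n}\ge(\kappa n/p)^p$.
\end{IEEEproof}

The same argument limits every code that satisfies the sufficient condition used in~\cite{tf}, namely that channel outputs of distinct codewords have distinct roots.

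\begin{corollary}\label{cor:root}
Suppose that, after duplications and at most one substitution, each codeword of $\cC\subseteq\Sigma_q^n$ can be recovered from the root of the received word. Then $|\cC|=O(\lambda_q^n/n)$.
\end{corollary}

\begin{IEEEproof}
Repeat the preceding proof with $p=1$. The strings $\bx_S$ now have pairwise distinct roots, so $A_q(n+4,0)$ in~\eqref{eq:packing} can be replaced by $\sum_{m\le n+4}|\ir(m)|=O(\lambda_q^n)$.
\end{IEEEproof}

Combining the constructions with the upper bounds gives our main result.

\begin{theorem}\label{thm:main}
Fix $q\ge3$, and let $\Phi_q(n)=n\lambda_3^n$ if $q=3$ and $\Phi_q(n)=\lambda_q^n$ if $q\ge4$. Then
\[
A_q(n,0)=\Theta\bigl(\Phi_q(n)\bigr),\qquad A_q(n,1)=\Theta\bigl(\Phi_q(n)/n\bigr),\qquad \Aed_q(n,1)=\Theta\bigl(\Phi_q(n)/n\bigr).
\]
In particular, the redundancy of the polynomial-time codes $\cC_n$ is within an additive constant of the minimum. Moreover, uniformly for $1\le p\le n$,
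\[
p\log\frac np-O(p)\ \le\ \log\frac{A_q(n,0)}{A_q(n,p)}\ \le\ \log\frac{A_q(n,0)}{\Aed_q(n,p)}\ \le\ 2p\log\frac np+O(p).
\]
\end{theorem}

\begin{IEEEproof}
When no edit occurs, all regions are intact, and the proof of Theorem~\ref{thm:reduction} gives $F(\by)=F(\bx)$ for every descendant $\by$ of $\bx\in\cA_1$. Since $F$ is injective on $\cA_1$, this set corrects duplications. Lemmas~\ref{lem:ambient} and~\ref{lem:cone} now give $A_q(n,0)=\Theta(\Phi_q(n))$. The statements for one error follow from Theorems~\ref{thm:code} and~\ref{thm:upper}. The last statement follows from Theorem~\ref{thm:upper} and Corollary~\ref{cor:gv}.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}
For every alphabet of size at least 3, adding one substitution or one edit to the channel with short duplications costs $\log n+O(1)$ bits. When $q\ge4$, which includes DNA, irreducible codewords and decoding from the root suffice to attain this. When $q=3$, decoding from the root wastes a further $\log n-O(1)$ bits, and an optimal decoder must read some of the repeats before removing them.

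Two questions are not settled here. First, the constants in Lemma~\ref{lem:checksum} are very large, so our codes establish the optimal order and are not meant for practical lengths. The best constant factors in~\eqref{eq:main} are unknown. Second, for $p\ge2$ our bounds leave the coefficient of $\log(n/p)$ between $p$ and $2p$. For fixed $p$, we do not expect the upper end to be tight, since En Gad~\cite{engad} obtains the coefficient $2p-1$ for substring edits of unconstrained strings. Whether the lower end is always attainable is open, as is the corresponding question for nonbinary codes that correct only substitutions~\cite{yekhanin}.

\end{document}
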